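\documentclass[aps,prd,amsmath,amssymb,nofootinbib]{revtex4-1}
\begin{document}

\title{Comment on the significance of evidence for black hole echoes:\\
the null distribution of the combined search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tentative evidence for black hole echoes in the first LIGO observing run (O1) rests on a statistic that adds the squared signal-to-noise ratios of $K$ mergers. Its p-value is known only from background counts: $0.011$ from overlapping bins and $0.020\pm0.009$ from independent segments. We derive its null distribution in Gaussian noise, in the limit where the echo delay is long compared with one echo. The p-value is $1-e^{-\mu}$, with $\mu$ an explicit integral. This is asymptotically exact when the first echo carries at most half of the energy, and holds to 4\% of $\mu$ over the full range of the original search. The standard look-elsewhere formula is too large, by a factor of about 16 for three events at fixed p-value. Overlapping background bins are asymptotically independent. However, a background that holds the first echo fixed while the delay is scanned underestimates the p-value, and for five or more events it makes pure noise outrank every bin with probability tending to one. We also obtain the joint law of the best-fit parameters. These are limit theorems, and no data are reanalysed.
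\end{abstract}

\maketitle

The Comment by Abedi, Dykaar and Afshordi (ADA) \cite{Comment} defends their tentative evidence \cite{ADA} for echoes with delay
\begin{equation}
\Delta t_{\rm echo}\simeq \frac{4GM_{\rm BH}}{c^3}\left(1+\frac{1}{\sqrt{1-a^2}}\right)\ln\frac{M_{\rm BH}}{M_{\rm planck}},
\label{delay}
\end{equation}
where $M_{\rm BH}$ and $a$ are the mass and spin of the remnant, against the reanalysis of Westerweck et al.\ \cite{West} (see also \cite{Ashton}). It observes that the two p-values agree within the Poisson error on five counts. It then suggests that a short, overlapping background may have sufficed, and argues that the odd-looking best-fit parameters have no bearing on the significance. All three points concern the null distribution of one statistic, which neither side derives.

Later work repeated the background count \cite{Uchi19}, turned to Bayes factors \cite{Nielsen,Lo}, and examined newer events without finding strong evidence \cite{Uchi23,Wu,LVK}. We know of no analytic null law for the combined statistic. The usual tool would be the tube formula \cite{AT}, familiar in physics from \cite{GV}. Sums over independent sequences scanned in \emph{shared} parameters were treated by Siegmund, Yakir and Zhang \cite{SYZ}. Here each event also has its \emph{own} long scan in delay, and we show that this changes the leading term. Our proof uses the template metric \cite{Owen}, the Kac--Rice formula \cite{AW} and Poisson approximation \cite{AGG}. The idea of discarding atypical peaks before counting pairs comes from the study of generalized random energy models \cite{Derrida,Kistler}.

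We model the search as follows. The whitened noise of event $I=1,\dots,K$ is unit white noise $W_I$, independent between events. One whitened echo is a smooth, real, unit-norm pulse $\psi_I(t;b)$ supported in $|t|\le1$. It may be vector valued, for a coherently combined network. The parameter $b$ stands for the truncation time $t_0$ of \cite{ADA}. We assume that $\partial_t\psi_I$ and $\partial_b\psi_I$ are linearly independent, and that pulses with different arrival time or different $b$ are never equal up to sign. For a fixed number $N\ge3$ of echoes and a damping factor $\gamma$, the template and the statistic are
\begin{equation}
h_I(t)=\sum_{n=0}^{N-1}r_n\,\psi_I(t-t_{I,n};b),\qquad
\rho^2=\max\sum_I Z_I^2,\qquad Z_I=\langle W_I,h_I\rangle ,
\end{equation}
with $r_n\propto(-\gamma)^n$ and $\sum r_n^2=1$. Thus $r_0^2$ is the first echo's share of the energy.

The delay of event $I$ is $\Lambda\Delta_I$, with nominal value $\Lambda\bar\Delta_I$. The large parameter $\Lambda$ plays the role of the logarithm in Eq.~(\ref{delay}). A template \emph{bank} has a fixed shift $y$ and is of one of two types:
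\begin{equation}
\text{A:}\quad t_{I,n}=\Lambda[(x+n)\Delta_I+y\bar\Delta_I],\qquad\qquad
\text{B:}\quad t_{I,n}=\Lambda[(x+y)\bar\Delta_I+n\Delta_I].
\end{equation}
The maximum runs over the shared parameters $(\gamma,b,x)$ and the private parameters $\Delta_I$. Each lies in a fixed compact interval, with $0<\gamma<1$ and $x,\Delta_I>0$. The on-source search is of type A, with $y=0$ and $|x-1|\le0.01$. Background bins have $y\ne0$. In type B the first echo does not move with the trial delay.

We call two banks \emph{distinct} if the parameter points at which they share all $K$ templates form a set of measure zero. For $K\ge2$, adjoining bins of either type are distinct. For type B they share only an edge, and for type A a shared point needs all the ratios $\Delta_I/\bar\Delta_I$ to be equal.

To state the result, put $\omega_I=\|\partial_t\psi_I\|$. Write $\partial_b\psi_I=-\beta_I\partial_t\psi_I+\chi_I$ with $\chi_I\perp\partial_t\psi_I$, and put $\nu_I=\|\chi_I\|$. Let $\bar n$ and $V$ be the mean and variance of $n$ under the weights $r_n^2$. Set
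\[
(u_I,\kappa,\sigma)=(\Delta_I,\,x,\,1)\ \text{for type A},\qquad
(u_I,\kappa,\sigma)=(\bar\Delta_I,\,0,\,1-r_0^2)\ \text{for type B},
\]
and $Q=V+(\bar n+\kappa)^2$. For shares $w_I\ge0$ with $\sum w_I=1$, let $\mathsf G$ be the $2\times2$ matrix of the form
\[
\sum_I w_I\Big[\frac VQ\,\omega_I^2(u_I\,dX+\beta_I\,db)^2+\nu_I^2\,db^2\Big]
\]
in $(dX,db)$. For a threshold $T=2E\ln\Lambda$, define
\begin{equation}
\mu=\Big(\frac{T}{2\pi}\Big)^{3/2}\Big(\frac T2\Big)^{K-1}e^{-T/2}\Lambda^{K+1}
\int_{\sigma Ew_I\ge1\ \forall I}\frac{\sqrt{V\det\mathsf G}}{\gamma}\,
\prod_I\frac{\omega_I\sqrt Q}{\pi}\;d\gamma\,db\,dx\,d^K\!\Delta\;d^{K-1}w .
\label{mu}
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{Let $\Lambda\to\infty$ and $E\to E_\infty\in[K+1,\infty)$ in such a way that $\mu$ stays bounded. For banks of type B, assume $\sigma E_\infty>K$ at the largest $\gamma$. Let $p=\Pr(\rho^2\ge T)$.}

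\emph{(i) If $r_0^2\le1/2$ throughout the range of $\gamma$, then $p=1-e^{-\mu}+o(\mu)$. For any fixed collection of distinct banks of this kind, the joint law of the exceedances $\{\rho^2\ge T\}$ is within $o(\mu)$, in total variation, of the law of independent events.}

\emph{(ii) If also $\mu\to0$, then, given $\rho^2\ge T$, the excess $(\rho^2-T)/2$ tends to a unit exponential variable. It is asymptotically independent of the best-fit values of $\gamma,b,x,\Delta_I$ and $w_I=Z_I^2/\rho^2$, whose limiting density is proportional to the integrand of Eq.~(\ref{mu}).}

\emph{(iii) For any range of $\gamma$, let $\mu_{\rm low}$ be the part of Eq.~(\ref{mu}) with $r_0^2>1/2$. Those templates reach $T$ with probability at most $\mu_{\rm low}+o(\mu)$, and $|p-(1-e^{-\mu})|\le\mu_{\rm low}+o(\mu)$.}
\medskip

The case $E_\infty=K+1$ covers every fixed p-value, and larger $E_\infty$ covers p-values that fall as a power of $\Lambda$. The same proof applies when $b$ is held fixed, as in \cite{Uchi19}. One then deletes $db$ and replaces the exponent $3/2$ by $1$.

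Points 1--5 below prove the Theorem, and points 6--9 apply it to the dispute. We write $L=\sqrt{2\ln\Lambda}$, $e_I=Ew_I$ and $m=T^{K+1/2}e^{-T/2}\Lambda^{K+1}$. Under the hypotheses, $\mu$ is of the same order as $m$, and $m=\Lambda^{K+1-E+o(1)}$. We fix a small $\delta>0$, and then much smaller $\eta,\epsilon>0$. We let $\Lambda\to\infty$ first and $\delta\to0$ last.

\begin{enumerate}

\item \emph{The metric.} Put $X=\Lambda x$ and $D_I=\Lambda\Delta_I$, and adjoin a unit vector $v\in S^{K-1}$ with $w_I=v_I^2$. The point $\theta=(\gamma,b,X,D,v)$ has dimension $d=2K+2$ and ranges over $O(\Lambda^{K+1})$ unit cells. The Gaussian field $f(\theta)=\sum v_IZ_I$ has unit variance. Its maximum is $\rho$, attained where $w_I=Z_I^2/\rho^2$. In these coordinates the derivatives of the templates are bounded uniformly in $\Lambda$.

For large $\Lambda$ the pulses of one template have disjoint supports. Each $\psi_I$ is orthogonal to its first derivatives. Also $\partial_\gamma r_n=r_n(n-\bar n)/\gamma$ and $dt_{I,n}=u_I\,dX+(n+\kappa)\,dD_I$. With $\zeta_I=u_I\,dX+\beta_I\,db$, we find
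\begin{align*}
\|dh_I\|^2&=\frac{V d\gamma^2}{\gamma^2}+\nu_I^2db^2+\omega_I^2\sum_n r_n^2\,[\zeta_I+(n+\kappa)dD_I]^2\\
&=\frac{V d\gamma^2}{\gamma^2}+\nu_I^2db^2+\omega_I^2\frac VQ\zeta_I^2+\omega_I^2Q\Big[dD_I+\frac{\bar n+\kappa}{Q}\zeta_I\Big]^2 .
\end{align*}
The covariance of $\nabla f$ is the metric $g=|dv|^2+\sum w_I\|dh_I\|^2$. Its volume element is therefore
\begin{equation}
\frac{\sqrt{V\det\mathsf G}}{\gamma}\prod_I\big(|v_I|\,\omega_I\sqrt Q\,dD_I\big)\,d\gamma\,db\,dX\,dS(v).
\label{vol}
\end{equation}
Summing over the $2^K$ signs of $v$ turns $\prod|v_I|\,dS(v)$ into $2\,d^{K-1}w$. The metric is uniformly positive wherever all the $w_I$ are bounded below.

\item \emph{Counting peaks.} Work in a region where all the $w_I$ are bounded below. The Kac--Rice formula (\cite{AW}, Theorems 6.2 and 6.4) gives the expected number of critical points in a set $\mathcal B$ that satisfy a condition $\mathcal C$ as
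\[
\int_{\mathcal B}\mathbb E\big[\,|\det\nabla^2f|\,1_{\mathcal C}\,\big|\,\nabla f(\theta)=0\big]\,(2\pi)^{-d/2}(\det g)^{-1/2}\,d\theta .
\]
Let $C(\theta,\theta')$ be the correlation of $f$. The value $f(\theta)$ is independent of $\nabla f(\theta)$. Given $f(\theta)=z$ and $\nabla f(\theta)=0$, the field is $zC(\theta,\cdot)$ plus a residual whose local $C^2$ norm has uniformly bounded moments. The Hessian of $C(\theta,\cdot)$ is $-g$ at $\theta$, and is at most $-g/2$ on the ball of radius $2\epsilon$.

So, uniformly for $z\ge\sqrt T$, the field is strictly concave on that ball with probability $1-o(1)$. The mean of $|\det\nabla^2 f|$ is $(1+o(1))z^d\det g$, with or without this concavity condition. Integrating over $z$, the expected number of local maxima above $\sqrt T$ in $\mathcal B$ is
\begin{equation}
(1+o(1))\,(2\pi)^{-(d+1)/2}\,T^{(d-1)/2}e^{-T/2}\,{\rm Vol}_g(\mathcal B),
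\label{KR}
\end{equation}
and the non-concave ones make up a fraction $o(1)$ of it. With Eq.~(\ref{vol}) and $\mathcal B=\{\sigma e_I\ge1\ \forall I\}$, the leading term is exactly $\mu$. The same computation on the boundary faces of the bank gives $O(m/\sqrt T)$.

\item \emph{The cut on the shares.} Let $\xi_I(t;b)=\langle W_I,\psi_I(\cdot-t;b)\rangle$ be the single-pulse filter output. Two elementary facts reduce the remaining estimates to counting cells.

First, fix any $k$. By Gaussian concentration on each unit cell, the gradients of all our fields are $O(L)$ everywhere, outside an event of probability $\Lambda^{-k}$. Any point can then be moved to a grid of spacing $1/\ln\Lambda$ at a cost $o(1)$ in the field values, and this grid has $\Lambda^{o(1)}$ points per cell. Second, a bounded number of independent centred Gaussians, with variances at most one, has norm at least $zL$ with probability at most $\Lambda^{-z^2+o(1)}$.

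Call $\theta$ \emph{typical} if
\begin{equation}
\big|\xi_I(t;b')-\sqrt T\,v_I\langle h_I,\psi_I(\cdot-t;b')\rangle\big|\le\eta L
\label{typ}
\end{equation}
for all $I$, all $b'$, and all $t$ within distance 3 of an echo time $t_{I,n}$. The residual $\xi_I-f(\theta)v_I\langle h_I,\psi_I\rangle$ is independent of $f(\theta)$ and has variance at most one. At an atypical point with $f\ge\sqrt T$, either such a residual exceeds $\eta L/2$ in size or $f>\sqrt T+\eta L/2$. The expected number of cells containing such a point is thus at most $\Lambda^{K+1-E-\eta^2/4+o(1)}=o(m)$.

Next let $Y_I$ be the normalized part of $Z_I$ that moves with $D_I$. For type A, $Y_I=Z_I$. For type B, $Z_I=r_0\xi_{I,0}+\sqrt\sigma\,Y_I$ with $\xi_{I,0}=\xi_I(t_{I,0};b)$, and so $Z_I^2\le\xi_{I,0}^2+Y_I^2$. Suppose that at some point $\sum Z_I^2\ge T$, while $Y_I^2\le(1-\delta)L^2$ for all $I$ in a nonempty set $S$. Then
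\[
\sum_{I\notin S}Z_I^2+\sum_{I\in S}\xi_{I,0}^2\ge\big[E-|S|(1-\delta)\big]L^2 ,
\]
where the second sum is present only for type B. The left side does not depend on $D_I$ for $I\in S$, so only $O(\Lambda^{K+1-|S|})$ cells need to be examined. The probability is at most $\Lambda^{K+1-E-\delta|S|+o(1)}=o(m)$.

At a typical point, Eq.~(\ref{typ}) gives $Y_I=\sqrt{\sigma T}\,v_I+O(\eta L)$. Hence, outside an event of probability $o(m)$, a best fit with $\rho^2\ge T$ is typical and satisfies
\begin{equation}
\sigma e_I\ge1-2\delta\quad\text{for all }I.
\label{cut}
\end{equation}
In words, a peak whose scanned part is weak in one event is not the global maximum, because some other delay does better in that event. Nothing so far restricts $r_0^2$.

\item \emph{Pairs of peaks.} Call a local maximum above $\sqrt T$ \emph{good} if
\begin{itemize}
\item it is typical, and $f$ is strictly concave within distance $2\epsilon$ of it;
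\item $\sigma e_I\ge1+\delta$ for all $I$, and $r_0^2\le\frac12-\delta$;
\item in the unscaled variables $(\gamma,b,x,\Delta)$, it is at least $\delta$ from the boundary of its bank and from the points shared with other banks.
\end{itemize}
Divide all the banks into cells $\alpha$ of diameter at most $\epsilon$. Each cell holds at most one good point, and we let $1_\alpha$ indicate that it holds one. This indicator depends only on the noise within distance 5 of the cell's echo times. Call two pulses of the same event \emph{close} if their cells place them within distance 10. Call two cells \emph{neighbours} if they have a close pair of pulses. Then $1_\alpha$ is independent of the family of all its non-neighbours.

Under this condition, Theorem 2 of \cite{AGG} says that the family $(1_\alpha)$ is within $4(b_1+b_2)$, in total variation, of independent Poisson variables with the same means. Here $b_1=\sum\mathbb E1_\alpha\,\mathbb E1_{\alpha'}$ runs over all neighbouring pairs, and $b_2=\sum\mathbb E(1_\alpha1_{\alpha'})$ runs over neighbouring pairs with $\alpha\ne\alpha'$. Each cell has $O(\Lambda^K)$ neighbours, and $\mathbb E1_\alpha=O(m\Lambda^{-K-1})$ by Eq.~(\ref{KR}). So $b_1=O(m^2/\Lambda)=o(m)$.

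For $b_2$, let $\theta\in\alpha$ and $\theta'\in\alpha'$ be good, labelled so that $\theta$ is of type B whenever $\theta'$ is. Pass to the grid of point 3. Let $\pi_I$ be the sum of $\langle h_I,\psi'\rangle^2$ over the pulses $\psi'$ of $\theta'$ in event $I$. Then $\pi_I\le1$ by Bessel's inequality. Moreover $\pi_I\le r_0^2$ if only one pulse of $\theta'$ is close, and $\pi_I=0$ if none is.

By Cauchy--Schwarz, $T$ is at most the sum of $\xi^2$ over all the pulses of $\theta'$. By Eq.~(\ref{typ}), those that overlap a pulse of $\theta$ contribute at most $[\sum e_I\pi_I+O(\eta)]L^2$. The others must supply the rest, and they are independent of $f(\theta)$. Since $\sum e_I=E$,
\begin{equation}
\mathbb E(1_\alpha1_{\alpha'})\le\Lambda^{-E-\sum_Ie_I(1-\pi_I)+O(\eta)+o(1)}.
\label{pair}
\end{equation}

Now fix $\alpha$ and one of the finitely many patterns of close pulses, and count the cells $\alpha'$. Two close pulses of $\theta'$ in one event confine both $D_I'$ and $X'$ to bounded ranges. In type B, a close first pulse confines $X'$. Any other close pulse confines $D_I'$ once $X'$ is given. There are three cases.

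(a) Neither of the first two rules applies. Then some number $k\ge1$ of events have one close pulse, the others have none, and there are $O(\Lambda^{K+1-k})$ cells $\alpha'$. Up to $O(\eta)$, the sum of Eq.~(\ref{pair}) over $\alpha'$ is $\Lambda^{-E}$ times $\Lambda$ to a power of at most
\[
1-\sum_{\rm none}(e_I-1)-\sum_{\rm one}\big(\tfrac12+\delta\big)e_I\ \le\ 1-\frac{E-K}{2}-\frac k2-\delta\ \le\ -\delta+o(1).
\]
We used $e_I\ge1$ and $E\ge K+1-o(1)$.

(b) $X'$ is confined, and $k\ge1$ of the $D_I'$ are not. There are $O(\Lambda^k)$ cells. Each of these $k$ events has no close pulse or, if $\theta'$ is of type B, only a close first pulse. Either way $e_I(1-\pi_I)\ge1+\delta$, by goodness and our labelling. The power is again at most $-\delta$.

(c) $X'$ and all the $D_I'$ are confined, so there are $O(1)$ cells. Here we use $f(\theta)+f(\theta')\ge2\sqrt T$, which has probability at most $\Lambda^{-2E/(1+C)+o(1)}$ with $C=C(\theta,\theta')$. This saves a power of $\Lambda$ provided that $C$ is bounded away from 1.

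To check this, suppose that $C\to1$ along a sequence. The $|v_I|$ are bounded below, so $|\langle h_I,h_I'\rangle|\to1$ for each $I$. The $|r_n|$ are bounded below and the pulses are far apart, so the pulses of the two templates must match one to one, in order. Comparing their norms gives $\gamma'-\gamma\to0$. Our assumption on the pulses gives $b'-b\to0$ and $t'_{I,n}-t_{I,n}\to0$, and then $v'-v\to0$. Within one bank this contradicts concavity on the ball around $\theta$. Between two banks it contradicts the distance $\delta$ from the shared points.

Summing over the $O(\Lambda^{K+1})$ cells $\alpha$ gives $b_2\le m\Lambda^{-\delta'}$ for some $\delta'>0$.

\item \emph{End of the proof.} Let $o_\delta$ denote a quantity that tends to zero with $\delta$, uniformly in large $\Lambda$. Assume $r_0^2\le1/2$. The region allowed by Eq.~(\ref{cut}), the region of integration in Eq.~(\ref{mu}) and the region allowed for good points differ by a fraction $o_\delta$ of the volume. By points 2 and 3, the expected number of good points in a bank is $\mu+o_\delta m$. The probability that $\rho^2\ge T$ with a best fit that is not good is also $o_\delta m$. Conversely, any good point implies $\rho^2\ge T$. The Poisson approximation of point 4 now gives (i).

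If $\mu\to0$, the expected number of pairs of good points is $O(m^2)+b_2=o(m)$. The probability that the best fit lies in $\mathcal B$ with $\rho^2\ge T+2s$ is therefore the expected number of good points there, up to $o_\delta m$. Raising $T$ by $2s$ multiplies Eq.~(\ref{KR}) by $e^{-s}(1+o(1))$ for every $\mathcal B$. This gives (ii).

Finally, points 2 and 3 alone bound the exceedance probability of the templates with $r_0^2\ge1/2$ by $\mu_{\rm low}+o(m)$. By (i), that of the other templates is $1-e^{-(\mu-\mu_{\rm low})}+o(m)$. Both $p$ and $1-e^{-\mu}$ lie between this number and this number plus $\mu_{\rm low}$, up to $o(m)$. This gives (iii). \hfill$\square$

\item \emph{The p-value in closed form.} From now on we put $q=\gamma^2$, neglect terms of order $N^2q^N$, and set $x=1$ in the integrand. Then $r_0^2=1-q$ and $V=q/(1-q)^2$, while
\[
Q_{\rm A}=\frac{1+q}{(1-q)^2},\qquad Q_{\rm B}=q\,Q_{\rm A},\qquad\sigma_{\rm B}=q .
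\]
For fixed $b$, we have $\sqrt{\mathsf G}=\sqrt{V/Q}\;\Omega$ with $\Omega^2=\sum w_I\omega_I^2u_I^2$. If the variation of $\Omega$ is neglected, as for narrow windows with equal $\omega_I\bar\Delta_I$, Eq.~(\ref{mu}) becomes
\begin{equation}
\mu=\frac{T e^{-T/2}}{2\pi}\,\Lambda\Omega\,\ell_x\prod_I\frac{\Lambda\omega_I\ell_I}{\pi}
\int\frac{Q^{(K-1)/2}}{2(1-q)^2}\,\frac{\big(T/2-K\ln\Lambda/\sigma\big)_+^{K-1}}{(K-1)!}\,dq ,
\label{closed}
\end{equation}
where $\ell_x$ and $\ell_I$ are the widths of the windows in $x$ and $\Delta_I$.

The leading term of the tube formula is Eq.~(\ref{KR}) applied to the whole bank. It lacks the subtraction $K\ln\Lambda/\sigma$. For the on-source search it is therefore too large by the factor $(1-K/E)^{-(K-1)}$. At fixed p-value this factor tends to $(K+1)^{K-1}$, which is 16 for three events.

For type A with $K=3$, the dependence on $q$ factors out of Eq.~(\ref{mu}) at fixed $b$, whatever $\Omega$ does. It is $(1+q)(1-q)^{-4}dq=dF$, where
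\[
F(q)=\frac{2}{3(1-q)^3}-\frac1{2(1-q)^2}.
\]
At $q=0.01,\ 0.5,\ 0.64,\ 0.81$, we have $F=0.177,\ 3.333,\ 10.43,\ 83.35$. For ADA's range $0.1\le\gamma\le0.9$, this gives $\mu_{\rm low}/\mu=3.156/83.17<0.04$. Freeing $b$ can only lower this fraction. Indeed, $(Q/V)\det\mathsf G$ is nondecreasing in $V/Q=q/(1+q)$, by Cauchy--Schwarz. So (iii) fixes the p-value of the full search to 4\% of $\mu$.

\item \emph{The best-fit parameters.} By (ii), for fixed $b$ and $\gamma\ge1/\sqrt2$, the damping factor of a significant noise peak has limiting density proportional to
\begin{equation}
\frac{\gamma\,(1+\gamma^2)^{(K-1)/2}}{(1-\gamma^2)^{K+1}} ,
\end{equation}
for every pulse shape. Westerweck et al.\ found the preference for large $\gamma$ numerically and traced it to the spacing of templates. This is its law, and it steepens with each added event. For $K=3$ and $\gamma\le0.9$, the probability of $\gamma>0.8$ is $72.9/80.0=0.91$. By (iii), it is still at least $0.87$ over ADA's full range.

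The shares have density proportional to $\Omega$ on the simplex $w_I\ge1/E$. Every event thus contributes at least about $2\ln\Lambda$ to $\rho^2$, however weak its merger. If the $\omega_I\Delta_I$ are equal, each event is the loudest with probability $1/K$. The nearly equal echo SNRs $4.13$, $3.83$ and $4.52$ of \cite{ADA}, with the weakest merger on top, are therefore an ordinary outcome for noise.

Part (ii) also gives ADA's claim a precise form: under the null hypothesis, these features are asymptotically independent of the height of the peak. They can still count against a specific echo model, and (ii) supplies the null density needed for that comparison.

\item \emph{The short background.} A bin of type A is a time translate of the on-source search, so it has exactly the on-source distribution at every $\Lambda$. By (i), the number of such bins above threshold is asymptotically binomial, with \emph{every} bin counting as a trial, although the bins use overlapping data. Over ADA's full range of $\gamma$, this holds up to an event of probability $\mu_{\rm low}$ per bin. Westerweck et al.\ inferred from the template autocorrelation that the 1450 bins amount to a few tens of independent samples. In our limit that correlation does not carry over to the exceedances. For type A, this proves ADA's suggestion that the short background suffices.

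Bins of type B are also asymptotically independent, but they have the wrong rate. For $K=3$ and ADA's range, Eq.~(\ref{closed}) gives
\begin{equation}
\frac{\mu_{\rm A}}{\mu_{\rm B}}=
\frac{(E-3)^2\int_{0.01}^{0.81}(1+q)(1-q)^{-4}\,dq}{\int_{0.01}^{0.81} q(1+q)(1-q)^{-4}\,(E-3/q)_+^2\,dq}.
\label{bias}
\end{equation}
This is $83.17/26.68=3.1$ at $E=6$, and it decreases to $1.37$ as $E\to\infty$. Adding more bins does not remove this bias.

With more events the failure is complete. Suppose that $r_0^2>1/(K+1)$ throughout the range of $\gamma$, and that the range includes an interval with $r_0^2<1/2$. For ADA's range this holds for all $K\ge5$. The counting argument of point 3 shows that, with probability tending to one,
\[
\sum_I\xi_{I,0}^2\le(1+\eta)L^2,\qquad\sum_I(\xi_{I,0}^2+Y_I^2)\le(K+1+\eta)L^2
\]
everywhere in a bank of type B. By the triangle inequality, $\rho/L$ is then at most the maximum of $r_0s+\sqrt{1-r_0^2}\,s'$ over $\gamma$ and over $s^2\le1+\eta$, $s^2+s'^2\le K+1+\eta$. At $\eta=0$, reaching $\sqrt{K+1}$ would need $s^2=r_0^2(K+1)>1$, which is excluded. By compactness, $\rho^2/L^2$ stays below $K+1$ by a fixed margin when $\eta$ is small.

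On source, apply (i) to the templates with $r_0^2\le1/2$, taking $\mu$ to be an arbitrarily large constant. This gives $\rho^2/L^2\ge K+1-o(1)$ with probability tending to one. Hence \emph{pure noise on source exceeds any fixed number of type B bins with probability tending to one.}

\item \emph{What this suggests for O1.} This point is an illustration and not a theorem. The summary of ADA's procedure in \cite{West} bins the first-echo time in units of the nominal delay, which read literally is type B. It also says that the maximization was adapted for this step. We have not established which type was implemented.

If it was type A, ADA's roughly 16 counts in 1450 can be pooled with the 5 in 250 of \cite{West}. This gives $p=0.012\pm0.003$, with a third of the error quoted in \cite{Comment}.

If it was type B, we need a value of $E$. The limit fixes $\Lambda$ only up to a constant factor, so we identify it with the number of resolvable delays in a window. This is the window's width in time multiplied by $\omega\sqrt{Q_{\rm A}}/\pi$. For $\gamma=0.9$ and an assumed rms frequency of 150 Hz, ADA's three windows give a geometric mean of 61. Their $T=6.96^2$ then gives $E\approx6$. Equation~(\ref{bias}) would turn $0.011$ into about $0.03$, which is comparable to the independent-segment values $0.020$, $0.032$ \cite{West} and $0.055$ \cite{Uchi19}. This mechanism cannot explain the change from $0.11$ to $0.20$ for GW150914 alone, since for $K=1$ the two types have the same rate at large $\gamma$.

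Neither number is certified, because convergence in $\Lambda$ is slow. The boundary terms in point 2 are of relative order $T^{-1/2}$, and at $T\approx48$ they are not small. Indeed, ADA's best fit lies on the boundary. Real noise is also neither exactly Gaussian nor exactly stationary, and whitened pulses have tails.

\end{enumerate}

To conclude, the combined echo statistic has an explicit limiting null law, and that law differs at leading order from the standard look-elsewhere formula. It supports ADA on two counts: overlap between bins costs no samples in the limit, and the best-fit parameters of a noise peak are independent of its significance. It also shows that agreement within Poisson errors does not validate a short background. The bins must let the first echo move with the trial delay, as the on-source search does. Otherwise the significance is overstated, and with enough events noise alone will look like a detection.

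\end{document}
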